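\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hb}{H_{\rm b}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{cktheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\title{Optimal stability of the Courtade--Kumar inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

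\begin{document}
\raggedbottom

\begin{abstract}
We determine, up to absolute constants and at every correlation and distance,
how much information a Boolean function must lose when it stays away from the
signed dictators. In particular, a deficit $\varepsilon$ at correlation $\rho$
forces distance at most $7\varepsilon/(\rho^2H(\rho))$, with no monotonicity
assumption. This answers a question of Ky and Tran. We also find the exact
constant as the correlation tends to zero.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}\label{sec:intro}

What does it cost a Boolean function, in information, to disagree with each
input bit and its complement on a prescribed fraction of the cube? The
Courtade--Kumar inequality says that the cost is never negative. Ky and Tran
\cite{KTstab} showed that it is at least a dimension-free multiple of that
fraction. We find the order of the least possible cost, jointly in the noise
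and in the distance.

Take $X$ uniform on $\{-1,1\}^n$ and fix $0<\rho<1$. Form $Y$ from $X$ by
independent sign changes, each of probability $p=(1-\rho)/2$. A function
$f:\{-1,1\}^n\to\{-1,1\}$ is called \emph{Boolean}, and the functions
$\pm x_i$ are the \emph{signed dictators}. With natural logarithms, put
\[
 \Hb(a)=-a\log a-(1-a)\log(1-a),\qquad
 H(t)=\Hb\Bigl(\frac{1-t}2\Bigr),\qquad \Phi(t)=\log2-H(t).
\]
A signed dictator has mutual information $\Phi(\rho)$ with $Y$. Courtade and
Kumar \cite{CK} conjectured that this is the maximum, and several proofs
appeared in 2026.

\begin{cktheorem}[{\cite{KTck,Chen,MB,OpenAI,KS}}]
Every Boolean function $f$ satisfies $I(f(X);Y)\le\Phi(\rho)$.
\end{cktheorem}

Stability compares the \emph{deficit} with the \emph{distance},
\[
 \Delta_\rho(f)=\Phi(\rho)-I(f(X);Y),\qquad
 \delta(f)=\min_{i,\ \sigma=\pm1}\PP\bigl(f(X)\ne\sigma X_i\bigr).
\]
Ky and Tran \cite[Theorem~1.1]{KTstab} proved that
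\begin{equation}\label{eq:KT}
 \delta(f)\le\frac{10^8\,\Delta_\rho(f)}{\rho^2(1-\rho)H(\rho)}
\end{equation}
for every Boolean $f$, and that the factor $1-\rho$ can be omitted when $f$ is
increasing. They left open whether it is needed in general. It is not.

\begin{theorem}[Stability]\label{thm:linear}
Let $0<\rho<1$ and $\varepsilon\ge0$. Every Boolean function with
$I(f(X);Y)\ge\Phi(\rho)-\varepsilon$ satisfies
\[
 \delta(f)\le\frac{7\varepsilon}{\rho^2H(\rho)}.
\]
\end{theorem}

Among bounds linear in $\varepsilon$, this has the right order at both
endpoints, as the three-variable majority computed in \cite{KTstab} shows.
A linear bound is nevertheless not the whole answer. For fixed $\rho$, the
ratio $\Delta_\rho(f)/\delta(f)$ tends to $2\rho\atanh\rho$ as
$\delta(f)\to0$; see Yu \cite{YuLocal} and \cite[Corollary~4.1]{KTstab}.
As $\rho\uparrow1$ this limit diverges, whereas $\rho^2H(\rho)$ vanishes.
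Our main theorem describes the entire transition. For $\tau>0$ and
$0<\delta\le1/2$, define
\begin{equation}\label{eq:Omega}
 \omega(\tau)=\tau\log\Bigl(e+\frac1\tau\Bigr),\qquad
 \Omega_\rho(\delta)=\delta\,
 \min\Bigl\{\omega\Bigl(p\log\frac e\delta\Bigr),\ \log\frac1p\Bigr\}.
\end{equation}

\begin{theorem}[Optimal modulus]\label{thm:modulus}
For all $0<\rho<1$ and $0<\delta\le1/2$,
\[
 \frac{\rho^2\,\Omega_\rho(\delta)}{3600}
 \le\inf\bigl\{\Delta_\rho(f):\delta(f)\ge\delta\bigr\}
 \le1500\,\rho^2\,\Omega_\rho(\delta),
\]
where the infimum runs over Boolean functions in all dimensions.
\end{theorem}

For $\rho\le1/2$ the infimum has order $\rho^2\delta$. For $\rho\ge1/2$ there
are three regimes. With $\tau=p\log(e/\delta)$, the order is
\[
 \begin{cases}
 \delta\,\tau\log(e/\tau),&\tau\le1,\\
 \delta\,\tau,&1\le\tau\le\log(1/p),\\
 \delta\log(1/p),&\tau\ge\log(1/p).
 \end{cases}
\]
When $\log(e/\delta)\le p^{-1/2}$, this is of order
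$H(\rho)\,\delta\log(e/\delta)$. That is the shape of Ellis's stability theorem
for the edge-isoperimetric inequality \cite{Ellis}, and it improves the bound
of \cite{KTstab} even for increasing functions. For $\delta\le1/8$ our
extremal examples are increasing and balanced, so neither hypothesis would
change the order.

At small correlation we also identify the constant.

\begin{theorem}[Exact constant near zero]\label{thm:zero}
With the infimum taken over all dimensions,
\[
 \lim_{\rho\downarrow0}\ \inf_{\delta(f)>0}
 \frac{\Delta_\rho(f)}{\rho^2\,\delta(f)}=1-\frac2\pi.
\]
\end{theorem}

Thus the best constant in Theorem~\ref{thm:linear} lies between
$\pi\log2/(\pi-2)=1.907\ldots$ and $7$. We do not determine whether the lower
value is valid at every correlation.

\subsection{Method and contributions}

The factor $1-\rho$ in \eqref{eq:KT} is lost in a compression to increasing
functions. We use no compression. Instead we study the standard deviation $s$
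of $f(X)$ given $Y$. Conditional entropy is a convex function of $s$, and the
Hellinger inequality bounds $\E s$ from below. This inequality was conjectured
in \cite{ABCJN}, where convexity is used to deduce the Courtade--Kumar
inequality from it. It was proved by OpenAI \cite{OpenAI} and again by Ky
\cite{Ky}, who also keeps a Jensen remainder between two entropy profiles.
Here the remainder is compared with $\E s^2$, which Parseval's identity
computes. This proves Theorem~\ref{thm:linear} except near $\rho=1$. There,
rare large values of $s$ can dominate $\E s^2$ while contributing too little
entropy, and a logarithm is lost.

The main new estimate, Proposition~\ref{prop:duality}, excludes this. It bounds
from below the mean of a truncated square of $s$, and one version of it is
exact for dictators. Its proof adapts to positive noise the semigroup duality
behind $L^1$ Poincar\'e inequalities \cite{Ledoux,BL}. A second version is a
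noisy relative of Talagrand's isoperimetric inequality \cite{Talagrand,EKLM}.
Applied to the set where $f$ differs from its nearest dictator, it produces the
term $\tau\log(e/\tau)$ in Theorem~\ref{thm:modulus}. Dictators altered on two
opposite Hamming balls give the matching upper bound.

Both proofs of the Hellinger inequality are recent and computer-assisted.
We need it only for the numerical constants: Section~\ref{sec:without} derives
Theorems~\ref{thm:linear} and~\ref{thm:modulus} from \eqref{eq:KT} instead,
with larger absolute constants. Theorem~\ref{thm:zero} uses neither input.
The remaining scalar checks are in Appendix~\ref{app}.

\section{Noise and posterior deviation}\label{sec:prelim}

This section fixes notation and states the quoted inputs. Throughout,
\[
 q=1-p,\qquad L=\log(1/p),\qquad r=\rho^2,\qquad
 s_0=\sqrt{1-\rho^2}=2\sqrt{pq}.
\]
We use the elementary bounds
\begin{equation}\label{eq:elementary}
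 \tfrac12t^2\le\Phi(t)\le(\log2)t^2,\qquad
 pL\le H(\rho)\le p(L+1)\le\tfrac52pL.
\end{equation}

\subsection{Fourier weight and noise}

Our conventions are those of \cite{OD}. The noise operator
$T_\rho F(y)=\E[F(X)\mid Y=y]$ multiplies the Fourier coefficient
$\widehat F(S)$ by $\rho^{|S|}$. For a Boolean $f$, write
\[
 \mu=\E f,\qquad W_k=\sum_{|S|=k}\widehat f(S)^2,\qquad
 \alpha=\max_i|\widehat f(i)|=1-2\delta(f),\qquad g=T_\rho f.
\]
Then $\sum_{k\ge1}W_k=1-\mu^2$, the conditional entropy of $f(X)$ given $Y$ is
$\E H(g)$, and
\begin{equation}\label{eq:deficit}
 \Delta_\rho(f)=\E H(g)-H(\rho)+\Phi(\mu).
\end{equation}
Hypercontractivity \cite[Chapter~9]{OD} gives, for a set $U$ of measure $\nu$,
\begin{equation}\label{eq:sse}
 \E[\one_U\,T_\sigma\one_U]\le\nu^{2/(1+\sigma)}\qquad(0\le\sigma\le1).
\end{equation}
The next lemma is the argument of Friedgut, Kalai and Naor \cite{FKN}, with its
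constant made explicit.

\begin{lemma}\label{lem:fkn}
Every Boolean $f$ satisfies $\delta(f)\le\frac32(1-W_1)$.
\end{lemma}
\begin{proof}
Put $c=\sqrt{2/\pi}$ and $w=\sqrt{W_1}$. K\"onig, Sch\"utt and
Tomczak-Jaegermann \cite{KST} proved that
$\E|\sum a_iX_i|\le c\|a\|_2+(1-c)\|a\|_\infty$ for all real $a_i$.
With $a_i=\widehat f(i)$, this gives $w^2\le cw+(1-c)\alpha$. Hence
\[
 2(1-c)\delta(f)\le(1-w)(1+w-c)\le(1-c/2)(1-w^2),
\]
and $c<4/5$ finishes the proof.
\end{proof}

\subsection{Entropy as a function of the deviation}

Put $s=\sqrt{1-g^2}$ and $s_\mu=\sqrt{1-\mu^2}$. These are the posterior and
prior standard deviations of $f(X)$. A dictator has $s\equiv s_0$ and
$s_\mu=1$. For $N:[0,1]\to\mathbb R$, define
\[
 \Delta[N]=\E N(s)-N(s_\mu)+N(1)-N(s_0).
\]
This is linear in $N$. If $K(x)=H(\sqrt{1-x^2})$, then
$\Delta[K]=\Delta_\rho(f)$. With $t=\sqrt{1-x^2}$, differentiation gives
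\[
 K'(x)=\frac{x\atanh t}t,\qquad
 K''(x)=\frac{\atanh t-t}{t^3}=\sum_{j\ge0}\frac{t^{2j}}{2j+3}.
\]
Thus $K(0)=K'(0)=0$, the function $K''$ is decreasing on $(0,1]$, and
\begin{equation}\label{eq:K}
 \frac13\le K''(x)\le\frac1{3x^2},\qquad K''(x)\ge\log\frac2x-1.
\end{equation}
The last bound follows from
$K''(x)\ge\atanh t-t=\log(1/x)+\log(1+t)-t$.

\begin{theorem}[Hellinger inequality
{\cite[Theorem~1.1]{OpenAI}, \cite[Corollary~1.3]{Ky}}]\label{thm:hellinger}
Every Boolean $f$ satisfies $s_\mu-\E s\le1-s_0$.
\end{theorem}

We use it through the convexity argument of \cite{ABCJN}.

\begin{lemma}\label{lem:convex}
If $N$ is continuous, convex and nondecreasing on $[0,1]$, then
$\Delta[N]\ge0$.
\end{lemma}
\begin{proof}
Let $d=s_\mu-\E s$. Jensen's inequality and Theorem~\ref{thm:hellinger} give
$0\le d\le1-s_0$. Therefore
\[
 N(s_\mu)-\E N(s)\le N(s_\mu)-N(s_\mu-d)\le N(1)-N(1-d)\le N(1)-N(s_0).
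 \qedhere
\]
\end{proof}

\section{From Fourier weight to truncated variance}\label{sec:duality}

For $\lambda>0$ and $x\ge0$, Huber's function is
\begin{equation}\label{eq:huber}
 Q_\lambda(x)=\max_{0\le z\le\lambda}(2xz-z^2)
 =\begin{cases}x^2,&x\le\lambda,\\2\lambda x-\lambda^2,&x\ge\lambda.\end{cases}
\end{equation}
We bound $\E Q_\lambda(s)$ from below by testing $f$ against a function whose
conditional deviation never exceeds $\lambda$. Write $\Var_y$ and $\Cov_y$ for
the variance and covariance of functions of $X$ given $Y=y$. Under this
conditioning, the $X_i$ are independent with means $\rho y_i$.

\subsection{Smoothing and duality}

The test functions come from the following instance of the tensorization of
maximal correlation \cite{Wits}.

\begin{lemma}\label{lem:smooth}
For Boolean $f$, every $y$, and $0\le\sigma\le1$,
\[
 \Var_y(T_\sigma f)\le\frac{\sigma^2(1-\rho^2)}{1-\rho^2\sigma^2}.
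\]
\end{lemma}
\begin{proof}
Denote the right side by $\zeta^2$, where $0\le\zeta\le1$. Expand $f$ in the
orthonormal basis of the product measure with means $\rho\sigma y_i$:
\[
 f(x)=\sum_Sc_S\prod_{i\in S}\frac{x_i-\rho\sigma y_i}{\sqrt{1-\rho^2\sigma^2}},
 \qquad\sum_Sc_S^2=1.
\]
The operator $T_\sigma$ acts coordinatewise and sends $x_i-\rho\sigma y_i$ to
$\sigma(x_i-\rho y_i)$. So
\[
 T_\sigma f(x)=\sum_Sc_S\zeta^{|S|}
 \prod_{i\in S}\frac{x_i-\rho y_i}{\sqrt{1-\rho^2}}.
\]
These products are orthonormal given $Y=y$. The variance is therefore
$\sum_{S\ne\varnothing}c_S^2\zeta^{2|S|}\le\zeta^2$.
\end{proof}

\begin{proposition}[Truncated variance]\label{prop:duality}
Let $\kappa_0,\kappa_1,\ldots\ge0$, and put
\[
 \phi(k)=\sum_{j\ge0}\kappa_jr^{jk},\qquad
 \lambda_j=r^j\sqrt{\frac{1-r}{1-r^{2j+1}}}.
\]
If $0<\lambda<\infty$ and $\sum_j\kappa_j\lambda_j\le\lambda$, then every
Boolean $f$ satisfies
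\[
 \E Q_\lambda(s)\ge\sum_{k\ge1}(1-r^k)\,\phi(k)\bigl(2-\phi(k)\bigr)W_k.
\]
\end{proposition}
\begin{proof}
The hypothesis makes $\phi(1)$ finite, so
$G=\sum_j\kappa_jT_{r^j}(f-\mu)$ is well defined. It has mean zero and
coefficients $\phi(|S|)\widehat f(S)$ for $S\ne\varnothing$.
By Lemma~\ref{lem:smooth} and the triangle inequality,
$z=\sqrt{\Var_yG}\le\lambda$ for every $y$. Since $\Var_yf=s(y)^2$,
Cauchy--Schwarz and \eqref{eq:huber} give
\[
 2\Cov_y(f,G)-\Var_yG\le2s(y)z-z^2\le Q_\lambda(s(y)).
\]
Now average over $y$, using
$\E\Cov_Y(F,G)=\sum_S(1-r^{|S|})\widehat F(S)\widehat G(S)$.
\end{proof}

\subsection{Two choices of weights}

The first choice gives equality for dictators. The second measures noise
sensitivity at a longer time scale.

\begin{corollary}\label{cor:two}
Let $f$ be Boolean. For $\lambda=\pi s_0/2$,
\begin{equation}\label{eq:resolvent}
 \E Q_\lambda(s)\ge s_0^2\Bigl(1+\frac r{1+r}(1-W_1)-\frac32\mu^2\Bigr).
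\end{equation}
For every integer $m\ge1$,
\begin{equation}\label{eq:cesaro}
 \E Q_{\sqrt{2/m}}(s)\ge\frac{1-\E[f\,T_{r^m}f]}m.
\end{equation}
\end{corollary}
\begin{proof}
First take $\kappa_j=1-r$ for all $j$, so that $\phi(k)=(1-r)/(1-r^k)$.
The function $(1-x^2)^{-1/2}$ is convex and increasing, and the midpoint of
$[r^{j+1},r^j]$ is at least $r^{j+1/2}$. Hence
\[
 \sum_j\kappa_j\lambda_j=s_0\sum_j\frac{r^j-r^{j+1}}{\sqrt{1-r^{2j+1}}}
 \le s_0\int_0^1\frac{dx}{\sqrt{1-x^2}}=\frac{\pi s_0}2.
\]
Proposition~\ref{prop:duality} assigns to $W_k$ the weight
$s_0^2(2-\phi(k))$. This equals $s_0^2$ for $k=1$ and is at least
$s_0^2(1+r/(1+r))$ for $k\ge2$. Substituting
$\sum_{k\ge2}W_k=1-\mu^2-W_1$ proves \eqref{eq:resolvent}.

Next take $\kappa_j=1/m$ for $j<m$ and $\kappa_j=0$ otherwise. We have
\[
 \lambda_j^2=\frac{r^{2j}}{1+r+\dots+r^{2j}}\le\frac1{2j+1},
 \qquad\text{so}\qquad\lambda_j\le\sqrt{2j+2}-\sqrt{2j}.
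\]
Thus $\sum_j\kappa_j\lambda_j\le\sqrt{2/m}$. Since $\phi(k)\le1$, the weight of
$W_k$ is at least $(1-r^k)\phi(k)=(1-r^{mk})/m$, which gives \eqref{eq:cesaro}.
\end{proof}

\section{Linear stability}\label{sec:linear}

In each of two ranges, we subtract from $K$ a function whose deficit can be
estimated spectrally. Lemma~\ref{lem:convex} then discards the convex part
that remains.

\subsection{Low and intermediate correlations}

Let $\ell$ be the tangent line to $K$ at $s_0$, and put
\begin{equation}\label{eq:B}
 B(\rho)=\frac{K(1)-\ell(1)}{(1-s_0)^2}
 =\int_0^1(1-v)\,K''\bigl(s_0+v(1-s_0)\bigr)\,dv.
\end{equation}

\begin{proposition}\label{prop:low}
For every Boolean $f$ and $0<\rho<1$,
\[
 \Delta_\rho(f)\ge B(\rho)\,\rho^2(1-\rho^2)(1-W_1).
\]
\end{proposition}
\begin{proof}
Write $B=B(\rho)$. Define $R(x)=K(x)-\ell(x)-B(x-s_0)^2$ for $x\ge s_0$ and
$R(x)=0$ for $x\le s_0$. Let $N(x)=K(x)-Bx^2-R(x)$. This function is $C^1$ and
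is affine on $[s_0,1]$. It is convex on $[0,s_0]$, because $2B\le K''(s_0)$.
Since $N'(0)=0$, it is convex and nondecreasing on $[0,1]$.
Lemma~\ref{lem:convex} gives
\[
 \Delta_\rho(f)\ge B\,\Delta[x^2]+\Delta[R].
\]
By Parseval's identity,
\[
 \Delta[x^2]=\rho^2-\sum_{k\ge1}\rho^{2k}W_k
 \ge\rho^2(1-\rho^2)(1-W_1)+\rho^4\mu^2.
\]
It remains to show that $\Delta[R]\ge-B\rho^4\mu^2$.

Taylor's formula and the decrease of $K''$ give $R\ge0$. Also
$R(s_0)=R(1)=0$, so $\Delta[R]\ge-R(s_\mu)$. We may assume $s_\mu\ge s_0$.
By \eqref{eq:K}, the function $K-\ell-\frac16(x-s_0)^2$ is convex. Comparing it
with its chord on $[s_0,1]$ yields
\[
 R(s_\mu)\le\bigl(B-\tfrac16\bigr)(s_\mu-s_0)(1-s_\mu).
\]
Again by \eqref{eq:K}, $\frac16\le B\le1/(6s_0^2)$, and so
$0\le B-\frac16\le B\rho^2$. Finally, $s_\mu-s_0\le\rho^2$ and
$1-s_\mu\le\mu^2$.
\end{proof}

\subsection{Near the noiseless endpoint}

The coefficient $B(\rho)$ stays bounded as $\rho\uparrow1$, while
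$H(\rho)/(1-\rho^2)$ grows like $L/4$. Truncation recovers this logarithm.

\begin{proposition}\label{prop:high}
For every Boolean $f$ and $199/200\le\rho<1$,
\[
 \Delta_\rho(f)\ge\frac{L/2-1.46}{L+1}\,\rho^2H(\rho)(1-W_1).
\]
\end{proposition}
\begin{proof}
Here $s_0\le1/10$. Put $\lambda=\pi s_0/2$. Since $K''$ is positive and
decreasing and $K(0)=K'(0)=0$,
\begin{equation}\label{eq:KQ}
 K-\tfrac12K''(\lambda)Q_\lambda
 \quad\text{is convex, nondecreasing and nonnegative on }[0,1].
\end{equation}
Lemma~\ref{lem:convex} gives
$\Delta_\rho(f)\ge\frac12K''(\lambda)\Delta[Q_\lambda]$. We have
$Q_\lambda(s_0)=s_0^2$, and convexity of $Q_\lambda$ gives
\[
 Q_\lambda(1)-Q_\lambda(s_\mu)\ge Q_\lambda(1)(1-s_\mu)
 \ge\tfrac12\lambda\mu^2\ge\tfrac32s_0^2\mu^2.
\]
This cancels the mean term in \eqref{eq:resolvent}. Since $1+r\le2q$,
\[
 \Delta[Q_\lambda]\ge\frac{s_0^2r}{1+r}(1-W_1)\ge2p\rho^2(1-W_1).
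\]
As $\lambda\le\pi\sqrt p$, the last bound in \eqref{eq:K} gives
\begin{equation}\label{eq:Klambda}
 K''(\lambda)\ge L/2-1-\log(\pi/2)\ge L/2-1.46.
\end{equation}
Conclude with $p\ge H(\rho)/(L+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

Appendix~\ref{app:table} shows that
$B(\rho)(1-\rho^2)\ge\frac3{14}H(\rho)$ for $\rho\le199/200$. For larger
$\rho$ we have $L\ge\log400>5.99$, so $(L/2-1.46)/(L+1)>3/14$.
Propositions~\ref{prop:low} and~\ref{prop:high} and Lemma~\ref{lem:fkn}
therefore give, for every $0<\rho<1$,
\begin{equation}\label{eq:linear}
 \Delta_\rho(f)\ge\frac3{14}\rho^2H(\rho)(1-W_1)
 \ge\frac17\rho^2H(\rho)\,\delta(f).
\end{equation}
This is the assertion of the theorem.\qed

\section{The optimal dependence on the distance}\label{sec:modulus}

The function $\omega$ in \eqref{eq:Omega} is increasing, while
$\omega(\tau)/\tau$ is decreasing. In particular,
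$\omega(C\tau)\le C\omega(\tau)$ for $C\ge1$. Since $\delta\log(e/\delta)$
increases with $\delta$, it follows that $\Omega_\rho$ is increasing. Also
$pL\le\omega(p)\le p(L+1)$.

\subsection{Splitting at the nearest dictator}

Define
\[
 \Psi(a)=\Hb(p+qa)-(1-a)\Hb(p)\qquad(0\le a\le1).
\]
This function is concave and vanishes at both endpoints, so it is nonnegative.
After permuting and reflecting coordinates, assume that $x_1$ is a nearest
signed dictator to $f$. The errors on the two sections are
\[
 U=\{z:f(1,z)=-1\},\qquad V=\{z:f(-1,z)=1\},\qquad
 \PP(U)+\PP(V)=2\delta(f).
\]

\begin{lemma}\label{lem:split}
With noise acting on the last $n-1$ coordinates,
\[
 \Delta_\rho(f)\ge\tfrac12\E\bigl[\Psi(T_\rho\one_U)+\Psi(T_\rho\one_V)\bigr]
 -2\delta(f)H(\rho).
\]
\end{lemma}
\begin{proof}
Put $a=T_\rho\one_U$ and $b=T_\rho\one_V$. When $Y_1=1$, the posterior
probability of $f(X)=-1$ is $qa+p(1-b)$. Concavity and subadditivity of $\Hb$
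give
\begin{align*}
 \Hb\bigl(qa+p(1-b)\bigr)&\ge(1-b)\Hb(qa+p)+b\Hb(qa)\\
 &\ge\Hb(qa+p)-b\Hb(p)=\Psi(a)+(1-a-b)H(\rho).
\end{align*}
When $Y_1=-1$, exchange $a$ and $b$. Average and use \eqref{eq:deficit}.
\end{proof}

\subsection{The entropy of a small set}

We first compare $\Psi$ with a logarithm and with Huber's function.

\begin{lemma}\label{lem:scalar}
For $0<a\le1$ and $z\ge0$,
\begin{equation}\label{eq:scalar}
 \Psi(a)\ge-a\log(p+qa),\qquad
 -\log(p+qe^{-z})\ge\tfrac25\min\{z,L\}.
\end{equation}
If $2\le m\le1/p$, then for $0\le a\le1$,
\begin{equation}\label{eq:PsiQ}
 \Psi(a)\ge\frac{\log m}{30}\,Q_{\sqrt{2/m}}\bigl(2\sqrt{a(1-a)}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The sum $\Psi(a)+a\log(p+qa)$ equals $1-a$ times the relative entropy of
Bernoulli$(p)$ with respect to Bernoulli$(p+qa)$. This proves the first bound.
The left side of the second is increasing and concave in $z$, and vanishes at
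zero. At $z=L$ it equals $L-\log(2-p)$. This is at least $2L/5$, since
$(2-p)^5p^3\le243/256$ for $p\le1/2$.

For \eqref{eq:PsiQ}, note that $\Psi''(a)=-q/[(p+qa)(1-a)]$ and
\[
 (1-qa)a-(p+qa)(1-a)=p(2a-1).
\]
Thus $\Psi(a)-\Psi(1-a)$ is concave on $[1/2,1]$. It vanishes at both ends, so
it is nonnegative there. We may therefore assume $0<a\le1/2$. By
\eqref{eq:scalar},
\[
 \Psi(a)\ge\tfrac25\,a\min\{\log(1/a),\log m\}.
\]
The function $\sqrt a\log(1/a)$ is unimodal with maximum $2/e<\sqrt2\log2$.
On $[1/m,1/2]$ it is thus at least
\[
 \min\Bigl\{\frac{\log m}{\sqrt m},\frac{\log2}{\sqrt2}\Bigr\}
 \ge\frac{\log m}{2\sqrt m}.
\]
Hence $\Psi(a)\ge\frac15(\log m)\min\{a,\sqrt{a/m}\}$ for all $a\le1/2$.
On the other hand, $Q_\lambda(x)\le\min\{x^2,2\lambda x\}$. So the Huber term in
\eqref{eq:PsiQ} is at most $6\min\{a,\sqrt{a/m}\}$.
\end{proof}

\begin{proposition}\label{prop:small}
Every set $U$ of measure $0<\nu\le1/2$ satisfies
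$\E\Psi(T_\rho\one_U)\ge\Omega_\rho(\nu)/120$.
\end{proposition}
\begin{proof}
Put $a=T_\rho\one_U$ and $\tau=p\log(e/\nu)$. Since $\log2>2/3$, we have
$p\log(1/\nu)\ge2\tau/5$.

Suppose first that $\tau\ge1/2$, so that $\omega(\tau)\le2\tau$.
By \eqref{eq:sse}, $\E a^2\le\nu^{2/(1+r)}\le\nu^{1+2p}$. Apply
\eqref{eq:scalar} and Jensen's inequality for the probability density $a/\nu$:
\[
 \E\Psi(a)\ge-\nu\log(p+q\nu^{2p})
 \ge\tfrac25\nu\min\{\tfrac45\tau,L\}\ge\tfrac4{25}\Omega_\rho(\nu).
\]

Now let $\tau<1/2$ and $m=\lfloor1/\tau\rfloor$. Then $2\le m\le1/p$ and
$2/3\le m\tau\le1$. Put $\sigma=r^m\le e^{-4pm}$. As $pm\le1$,
\[
 \frac{1-\sigma}{1+\sigma}\log\frac1\nu
 \ge\tanh(2pm)\log\frac1\nu
 \ge(\tanh2)\,pm\log\frac1\nu\ge0.96\cdot\frac25\cdot\frac23>\frac14.
\]
For $F=2\cdot\one_U-1$, inequality \eqref{eq:sse} therefore gives
\[
 1-\E[F\,T_\sigma F]=4\bigl(\nu-\E[\one_UT_\sigma\one_U]\bigr)
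 \ge4\nu(1-e^{-1/4})\ge\tfrac45\nu.
\]
The posterior deviation of $F$ is $2\sqrt{a(1-a)}$. Combining
\eqref{eq:PsiQ} with \eqref{eq:cesaro}, we obtain
\[
 \E\Psi(a)\ge\frac{2\nu\log m}{75m}\ge\frac2{225}\,\nu\,\omega(\tau).
\]
The last step uses $1/m\ge\tau$ and $e+1/\tau\le e+m+1\le m^3$.
\end{proof}

If $0<\delta(f)\le1/4$, the larger of the sets $U,V$ in Lemma~\ref{lem:split}
has measure in $[\delta(f),1/2]$. Consequently,
\begin{equation}\label{eq:local}
 \Delta_\rho(f)\ge\frac{\Omega_\rho(\delta(f))}{240}-2\delta(f)H(\rho)
 \qquad(0<\delta(f)\le1/4).
\end{equation}

\subsection{Dictators altered on Hamming balls}

For an integer $d\ge1$, let $\mathcal B_d\subset\{-1,1\}^{4d}$ consist of the
points with at most $d$ negative coordinates, and let $\nu_d$ be its measure.
Then $\nu_1=5/16$ and $\nu_2=37/256$. Hoeffding's inequality and the inclusion
$\mathcal B_d\times\mathcal B_1\subset\mathcal B_{d+1}$ give
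\begin{equation}\label{eq:nu}
 \nu_d\le e^{-d/2},\qquad\nu_{d+1}\ge\tfrac5{16}\nu_d.
\end{equation}
In particular, $\nu_d\le1/4$ for $d\ge2$.

\begin{lemma}\label{lem:ball}
For every $d\ge1$, we have
$\E\Hb(T_\rho\one_{\mathcal B_d})\le7\nu_d\,\omega(4dp)$.
\end{lemma}
\begin{proof}
Write $\mathcal B=\mathcal B_d$, $\nu=\nu_d$, $b=T_\rho\one_{\mathcal B}$ and
$\eta=4dp$. Let $D$ count the coordinates where $X$ and $Y$ differ. It is
independent of $X$, with $\E D=\eta$ and $\E D^2\le\eta+\eta^2$.

Suppose $X\in\mathcal B$ and $Y$ has $d+j$ negative coordinates, so $j\le D$.
If $j\le0$, then $b(Y)\ge q^{4d}\ge e^{-2\eta}$. If $j\ge1$, reversing exactly
$j$ negative coordinates returns $Y$ to $\mathcal B$, and so
\[
 b(Y)\ge\binom{d+j}jp^jq^{4d}\ge(dp/j)^je^{-2\eta}.
\]
In both cases $-\log b(Y)\le2\eta+D\log(1+4D/\eta)$. Jensen's inequality for
the density $D/\eta$ now gives
\[
 \E[-b\log b]=\E[-\one_{\mathcal B}(X)\log b(Y)]
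 \le\nu\eta\bigl(2+\log(5+4/\eta)\bigr)\le5\nu\,\omega(\eta).
\]
It remains to bound $-(1-b)\log(1-b)$. On $\mathcal B$ we have $1-b\le\eta$, so
this term is at most $\omega(\eta)$. Off $\mathcal B$ it is at most $b$, and
$\E[b\one_{\mathcal B^c}]=\PP(X\in\mathcal B,\ Y\notin\mathcal B)\le\nu\eta$.
These two parts contribute at most $2\nu\,\omega(\eta)$.
\end{proof}

Define $f_d(x_0,x)$ to be $1$ if $x\in\mathcal B_d$, to be $-1$ if
$-x\in\mathcal B_d$, and to be $x_0$ otherwise. This function is increasing and
balanced.

\begin{proposition}\label{prop:example}
For $d\ge2$, we have $\delta(f_d)=\nu_d$ and
\[
 \Delta_\rho(f_d)\le\nu_d\min\bigl\{3\rho^2L,\ 14\,\omega(4dp)\bigr\}.
\]
\end{proposition}
\begin{proof}
The coefficient of $x_0$ is $1-2\nu_d$. Every other singleton coefficient has
absolute value at most $2\nu_d\le1-2\nu_d$, so $\delta(f_d)=\nu_d$.

As in \cite[Corollary~4.1]{KTstab}, the tangent to $\Phi$ at $\rho x_0$ gives
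\[
 \E\Phi(T_\rho f_d)\ge\Phi(\rho)+\atanh(\rho)\,\E[X_0T_\rho f_d-\rho]
 =\Phi(\rho)-2\rho\atanh(\rho)\,\nu_d.
\]
Comparing power series, $\atanh(\rho)/\rho\le1-\log(1-\rho)\le3L/2$.
This proves the first bound.

The value of $f_d$ is determined by $x_0$, $\one_{\mathcal B_d}(x)$ and
$\one_{\mathcal B_d}(-x)$. By subadditivity, its conditional entropy is at most
$H(\rho)+2\E\Hb(T_\rho\one_{\mathcal B_d})$. The second bound follows from
\eqref{eq:deficit} and Lemma~\ref{lem:ball}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
Since $\Omega_\rho$ is increasing, it suffices to prove the lower bound with
$\delta=\delta(f)$. If $\delta\ge1/4$, then \eqref{eq:elementary} gives
$\Omega_\rho(\delta)\le\delta\log(4e)\,\omega(p)\le6\delta H(\rho)$, and
\eqref{eq:linear} applies. If $\delta\le1/4$, then \eqref{eq:local} and
\eqref{eq:linear} give
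\[
 \frac{\rho^2\Omega_\rho(\delta)}{240}
 \le\rho^2\Delta_\rho(f)+2\rho^2H(\rho)\delta\le15\,\Delta_\rho(f).
\]

For the upper bound, first let $\delta\le1/8$ and put $\tau=p\log(e/\delta)$.
Take the largest $d$ with $\nu_d\ge\delta$. Then $d\ge2$, and \eqref{eq:nu}
gives $\nu_d\le16\delta/5$ and $4dp\le8\tau$. By
Proposition~\ref{prop:example},
\[
 \Delta_\rho(f_d)\le\delta\min\bigl\{10\rho^2L,\ 360\,\omega(\tau)\bigr\}.
\]
For $\rho\ge1/2$, this is at most $1440\rho^2\Omega_\rho(\delta)$. For
$\rho\le1/2$, we have $\omega(\tau)\ge p\ge1/4$ and $L\le\log4$. Then
$L\le6\omega(\tau)$, and the bound is at most $60\rho^2\Omega_\rho(\delta)$.

For $\delta>1/8$, take $f=x_1x_2$, which has distance $1/2$. Subadditivity and
\eqref{eq:elementary} give
\[
 \Delta_\rho(f)=H(\rho^2)-H(\rho)\le\min\{H(\rho),\rho^2\log2\}
 \le2\rho^2H(\rho).
\]
The last step uses $H(\rho)\ge(1-\rho^2)\log2$ when $\rho^2\le1/2$. Since
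$\Omega_\rho(\delta)\ge pL/8\ge H(\rho)/20$, the proof is complete.
\end{proof}

\subsection{Dispensing with the Hellinger inequality}\label{sec:without}

Theorem~\ref{thm:hellinger} entered only through Lemma~\ref{lem:convex}, in the
proof of \eqref{eq:linear}. The following proposition uses neither it nor the
Courtade--Kumar inequality.

\begin{proposition}\label{prop:without}
There is an absolute constant $p_0>0$ such that
$\Delta_\rho(f)\ge H(\rho)\delta(f)/5$ for all Boolean $f$ and $p\le p_0$.
\end{proposition}
\begin{proof}
Let $\delta=\delta(f)>0$ and $k=3600$, and assume $p\le k^{-2}$. Then both $L$
and $\omega(pk)$ are at least $pkL/2\ge720H(\rho)$. If $\log(e/\delta)\ge k$,
inequality \eqref{eq:local} gives $\Delta_\rho(f)\ge\delta H(\rho)$.

Otherwise $\delta\ge e^{1-k}$. Put $\lambda=\pi s_0/2$. By \eqref{eq:Klambda}
and \eqref{eq:elementary},
$\frac12K''(\lambda)s_0^2\ge(1-o(1))H(\rho)$ as $p\to0$. Use the nonnegativity
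in \eqref{eq:KQ}, then \eqref{eq:resolvent} with $r/(1+r)\ge1/3$, and finally
\eqref{eq:deficit}. Uniformly in $f$, this gives
\[
 \Delta_\rho(f)\ge H(\rho)\Bigl(\frac{1-W_1}3-\frac32\mu^2-o(1)\Bigr)
 +\frac{\mu^2}2.
\]
Since $H(\rho)\le1/3$, the mean terms have a nonnegative sum.
Lemma~\ref{lem:fkn} leaves $H(\rho)(2\delta/9-o(1))$, which exceeds
$H(\rho)\delta/5$ for small $p$.
\end{proof}

For $p\ge p_0$, the factor $1-\rho$ in \eqref{eq:KT} is at least $2p_0$.
Hence \eqref{eq:KT} and Proposition~\ref{prop:without} prove
Theorem~\ref{thm:linear} with an absolute constant in place of $7$. The proof of
Theorem~\ref{thm:modulus} then goes through with a smaller absolute constant in
the lower bound.

\section{The exact constant at small correlation}\label{sec:zero}

To leading order, the information at small correlation is
$\rho^2W_1/(2(1-\mu^2))$. We therefore need a sharp form of
Lemma~\ref{lem:fkn} that accounts for the mean. Put $\gamma=2/\pi$ and
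$c=\sqrt\gamma$.

\begin{proposition}\label{prop:level}
Every Boolean $f$ satisfies $W_1\le(1-\mu^2)\,\theta$, where
$\theta=\gamma+(1-\gamma)\alpha$.
\end{proposition}
\begin{proof}
The even part $(f(x)+f(-x))/2$ takes values in $\{-1,0,1\}$, so its squared norm
is at least $|\mu|$. This gives the first of the bounds
\begin{equation}\label{eq:odd}
 W_1\le1-|\mu|,\qquad W_1\le1-\alpha+\alpha^2.
\end{equation}
For the second, apply the first to the two sections along a coordinate attaining
$\alpha$. Their means are $\mu\pm\alpha$, so by convexity the other singleton
coefficients have total weight at most $1-\alpha$.

Suppose $\alpha\ge1-\gamma$. Then
$\theta\ge1-\alpha+\alpha^2\ge1/(1+\alpha)$. If $|\mu|\ge\alpha$, the first
bound in \eqref{eq:odd} suffices. If $|\mu|\le\alpha$, apply the second to the
odd lift $x_0f(x_0x)$, as in \cite{KTck}. Its singleton coefficients are $\mu$
and the $\widehat f(i)$, so $W_1\le\theta-\mu^2\le(1-\mu^2)\theta$.

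Now suppose $\alpha<1-\gamma$ and, for a contradiction,
$W_1>(1-\mu^2)\theta$. Then $\alpha>0$, and \eqref{eq:odd} gives
$|\mu|<1/\theta-1$. Hence
\[
 W_1>2-1/\theta\ge0.42+0.75\alpha.
\]
The last inequality follows from concavity in $\alpha$ and its values at $0$ and
$1-\gamma$. In particular, $\alpha^2/W_1<1/5$.

Put $w=\sqrt{W_1}$ and $S=w^{-1}\sum_i\widehat f(i)X_i$. For a standard Gaussian
$Z$, choose $t$ with $\E\sgn(Z-t)=\mu$. Lemma~\ref{lem:khintchine} gives
\[
 w=\E[fS]\le\E|S-t|+t\mu\le\E|Z-t|+t\mu+0.38\frac{\alpha^2}{w^2}
 =ce^{-t^2/2}+0.38\frac{\alpha^2}{w^2}.
\]
Enclosing a square in a disc shows that
$\mu^2=\PP(|Z|\le|t|)^2\le1-e^{-t^2}$. Thus $e^{-t^2/2}<w/\sqrt\theta$, and
\[
 0.38>\frac{w^3}{\alpha^2}\Bigl(1-\frac c{\sqrt\theta}\Bigr)
 =\frac{(1-\gamma)w^3}{\alpha\,(\theta+c\sqrt\theta)}.
\]
Here $\theta+c\sqrt\theta<1.47$. The function $(0.42+0.75\alpha)^{3/2}/\alpha$
decreases on $(0,1]$, so $(1-\gamma)w^3/\alpha>0.69^{3/2}>0.57$. Since
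$0.57/1.47>0.38$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
We quote two consequences of entropy contraction from
\cite[Corollary~3.3 and Theorem~3.4]{KTck}; the balanced case of the second is
due to Yu \cite{YuLocal}. For every Boolean $f$,
\[
 I(f(X);Y)\le\rho^2H(\mu),\qquad
 \Delta_\rho(f)\ge M_\rho(\alpha):=(1-\rho^2)H(\rho\alpha)-(1-\rho^2\alpha)H(\rho).
\]
Moreover, $M_\rho$ is concave on $[0,1]$ and $M_\rho(1)=0$.

If $|\mu|\ge9/10$, then $H(\mu)<1/5$, so
$\Delta_\rho(f)\ge\frac3{10}\rho^2\ge\frac35\rho^2\delta(f)$.
If $\alpha\ge4/5$, concavity and Taylor expansion give
\[
 \Delta_\rho(f)\ge10M_\rho(4/5)\,\delta(f)
 =\bigl(\tfrac95-2\log2+O(\rho^2)\bigr)\rho^2\delta(f).
\]
Both $3/5$ and $9/5-2\log2$ exceed $0.4>1-\gamma$.

In the remaining case, $|\mu|<9/10$ and $\delta(f)>1/10$. For an absolute
constant $C$ and all $|x|\le1$,
\[
 \Phi(x)\le\Phi(\mu)+\Phi'(\mu)(x-\mu)+\frac{(x-\mu)^2}{2(1-\mu^2)}+C|x-\mu|^3.
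\]
For $\rho\le1/\sqrt2$, hypercontractivity gives
$\|g-\mu\|_3\le\|T_{\sqrt2\rho}(f-\mu)\|_2\le\sqrt2\rho$. Also
$\Var g\le\rho^2W_1+\rho^4$. By Proposition~\ref{prop:level},
\[
 I(f(X);Y)=\E\Phi(g)-\Phi(\mu)\le\tfrac12\rho^2\theta+O(\rho^3).
\]
Since $1-\theta=2(1-\gamma)\delta(f)$, we conclude that
$\Delta_\rho(f)\ge(1-\gamma-O(\rho))\rho^2\delta(f)$, uniformly in $f$.

Conversely, majority on an odd number $n$ of variables has
$\Delta_\rho=\frac12\rho^2(1-W_1)+O_n(\rho^4)$. As $n\to\infty$, its weight
$W_1$ tends to $2/\pi$ and its distance tends to $1/2$. Let $\rho\downarrow0$
and then $n\to\infty$.
\end{proof}

\section*{Use of AI tools}

This paper was prepared by an AI language model. Its numerical values come from
the closed formulas displayed in the text; no verification software was run.

\appendix

\section{Scalar inputs}\label{app}

\subsection{The curvature comparison}\label{app:table}

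Put $\beta(\rho)=H(\rho)/(1-\rho^2)=\int_0^1(1-v)K''(vs_0)\,dv$. Since $K''$ is
decreasing, this formula and \eqref{eq:B} show that both $\beta$ and $B$
increase with $\rho$. To prove $14B\ge3\beta$ on $[\rho_-,\rho_+]$, it is thus
enough to compare $B(\rho_-)$ with $\beta(\rho_+)$. We have $B(0+)=1/6$ and
\[
 B(\rho)=\frac{\Phi(\rho)-s_0(1-s_0)\atanh(\rho)/\rho}{(1-s_0)^2}.
\]
Each row below satisfies the required comparison.
\begin{center}
\small
\begin{tabular}{@{}lcc@{}}
\toprule
$[\rho_-,\rho_+]$ & Lower bound for $B(\rho_-)$ & Upper bound for $\beta(\rho_+)$\\
\midrule
$[0,\ 0.5]$ & $1/6$ & $0.750$\\
$[0.5,\ 0.75]$ & $0.186$ & $0.862$\\
$[0.75,\ 0.9]$ & $0.225$ & $1.045$\\
$[0.9,\ 0.97]$ & $0.290$ & $1.318$\\
$[0.97,\ 0.995]$ & $0.381$ & $1.752$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{A shifted Khintchine estimate}

For $t=0$, an error quadratic in the largest coefficient was obtained by Yu
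\cite{YuKhin}. We need every shift and an explicit constant. The proof uses
Haagerup's integral method \cite{Haagerup}.

\begin{lemma}\label{lem:khintchine}
Let $S=\sum_ia_iX_i$ with $\sum_ia_i^2=1$, and let $h=\max_i|a_i|$ satisfy
$h^2\le1/5$. For a standard Gaussian $Z$ and every real $t$,
\[
 \E|S-t|\le\E|Z-t|+0.38h^2.
\]
\end{lemma}
\begin{proof}
Put $C_k=\int_0^{\pi/2}\cos^kx\,dx$ for real $k\ge0$. Since
$C_{k+2}=C_k(k+1)/(k+2)$, the quantity $(2k+1)C_k^2$ increases under
$k\mapsto k+2$. Its limit is $\pi$, so $C_k\le\sqrt{\pi/(2k+1)}$.

Discard zero coefficients, and put $P(\xi)=\prod_i\cos(a_i\xi)$ and
$T=\pi/(2h)$. The formula
$|x|=\frac2\pi\int_0^\infty(1-\cos x\xi)\xi^{-2}d\xi$ gives
\[
 \E|S-t|-\E|Z-t|\le\frac2\pi\int_0^\infty
 \frac{|e^{-\xi^2/2}-P(\xi)|}{\xi^2}\,d\xi.
\]
The ratio $-(\log\cos x)/x^2$ increases from $1/2$ on $(0,\pi/2)$. Thus, with
$k=h^{-2}$, we have $\cos^k(h\xi)\le P(\xi)\le e^{-\xi^2/2}$ on $[0,T]$.
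The right side above is therefore at most $J_1+J_2$, where
\[
 J_1=\frac2\pi\int_0^\infty
 \frac{e^{-\xi^2/2}-\cos^k(h\xi)\one_{\{\xi\le T\}}}{\xi^2}\,d\xi,
 \qquad J_2=\frac2\pi\int_T^\infty\frac{|P(\xi)|}{\xi^2}\,d\xi.
\]

Integrate by parts and use $\sin x/x\le(2+\cos x)/3$ and the bound on $C_k$.
With $c=\sqrt{2/\pi}$,
\[
 J_1=\frac2{\pi h}\int_0^{\pi/2}\cos^{k-1}x\,\frac{\sin x}x\,dx-c
 \le c\Bigl[\frac2{3\sqrt{1-h^2/2}}+\frac1{3\sqrt{1+h^2/2}}-1\Bigr].
\]
The bracket is convex in $h^2$ and vanishes at zero. Its value at $h^2=1/5$
gives $J_1\le0.083h^2$.

For $J_2$, the weighted arithmetic--geometric mean inequality gives
$|P(\xi)|\le\sum_ia_i^2|\cos(a_i\xi)|^{1/a_i^2}$. Fix $a=|a_i|$ and put
$j=a^{-2}\ge5$. On $[T,\pi/(2a)]$ we have $\cos^j(a\xi)\le e^{-\xi^2/2}$. Since
$T>3.5$, this interval contributes at most
$\frac2\pi T^{-3}e^{-T^2/2}\le0.001h^2$. By the identity
$\sum_{l\in\mathbb Z}(x+l\pi)^{-2}=\sin^{-2}x$, the rest contributes
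\[
 \frac{2a}\pi\int_{\pi/2}^\infty\frac{|\cos x|^j}{x^2}\,dx
 =\frac{2a}\pi\int_0^{\pi/2}\cos^jx\Bigl(\frac1{\sin^2x}-\frac1{x^2}\Bigr)dx.
\]
The function in parentheses is a power series in $x^2$ with positive
coefficients. It equals $1/3$ at zero and $1-4/\pi^2$ at $\pi/2$. It is thus at
most $1/3+0.262(2x/\pi)^2\le1/3+0.262\sin^2x$. The last display is at most
\[
 \frac{2a}\pi\,C_j\Bigl(\frac13+\frac{0.262}{j+2}\Bigr)
 \le ca^2\Bigl(\frac13+\frac{0.262}7\Bigr)\le0.296h^2.
\]
Averaging with the weights $a_i^2$ gives $J_2\le0.297h^2$.
\end{proof}

\end{document}
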